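\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-vanishing of the characteristic function]
{Non-vanishing of the characteristic function for complex doubly infinite Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
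We study complex doubly infinite Jacobi matrices with diagonal $\lambda$ and off-diagonal $w$ such that $w_n^2/((\lambda_n-z)(\lambda_{n+1}-z))$ tends to zero. We prove that their characteristic function cannot vanish on an open set. Consequently, the essential spectrum is the set of accumulation points of $\lambda$, and the rest of the spectrum consists of isolated eigenvalues whose algebraic multiplicities are the orders of the zeros. This removes the non-vanishing and connectedness hypotheses from theorems of \v{S}tampach and replaces his summability condition by the weakest possible condition on the order of magnitude of $w$. We also show that summability does not force the minimal and maximal operators to coincide, and we determine when they do.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{SS}, \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek attached an analytic function to a semi-infinite Jacobi matrix with a dominant diagonal and used its zeros to locate the spectrum. \v{S}tampach \cite{S} developed the corresponding theory for the doubly infinite matrix $\cJ$ acting by
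\[
 (\cJ x)_n=w_{n-1}x_{n-1}+\lambda_nx_n+w_nx_{n+1},\qquad n\in\Z,
\]
where $\lambda_n\in\C$ and $w_n\in\C\setminus\{0\}$. Let $\der(\lambda)$ be the set of limits of convergent subsequences of $\lambda$, and let $\C_0^\lambda:=\C\setminus(\Ran(\lambda)\cup\der(\lambda))$. For $z\notin\der(\lambda)$, the numbers
\[
 a_n(z):=\frac{w_n^2}{(\lambda_n-z)(\lambda_{n+1}-z)}
\]
are defined for all but finitely many $n$. The standing assumption of \cite{S} is
\begin{equation}\label{eq:sum}
 \sum_{n\in\Z}|a_n(z_0)|<\infty\quad\text{for some }z_0\in\C_0^\lambda .
\end{equation}
Writing $\cJ_I$ for the principal submatrix with indices in $I\subset\Z$, the characteristic function of \cite{S} is then
\begin{equation}\label{eq:F}
 F_\cJ(z)=\lim_{n\to\infty}\frac{\det(\cJ_{[-n,n]}-z)}{\prod_{|k|\le n}(\lambda_k-z)},\qquad z\in\C_0^\lambda .
\end{equation}
The description of the spectrum in \cite[Thm.~14]{S} assumes, besides \eqref{eq:sum}, that $F_\cJ$ is not identically zero. This is verified in \cite[Rem.~15]{S} when $\lambda$ avoids a sector. The multiplicity result \cite[Thm.~20]{S} assumes further that $\C\setminus\der(\lambda)$ is connected.

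This paper has three aims. The first is to show that both additional hypotheses can be dropped. The second is to replace \eqref{eq:sum} by
\begin{equation}\label{eq:null}
 \lim_{|n|\to\infty}a_n(z_0)=0\quad\text{for some }z_0\notin\der(\lambda).
\end{equation}
Under \eqref{eq:null} alone, we prove that the essential spectrum is $\der(\lambda)$ and that the spectrum is discrete in every component of $\C\setminus\der(\lambda)$. No weaker condition on the order of magnitude of $w$ has this consequence. A local version holds as soon as $\limsup|a_n(z_0)|<10^{-10}$. The best constant in the local version is at most $1/4$, and we do not determine it. The principal statements are Theorems~\ref{thm:nonvanish} and~\ref{thm:main}.

The third aim is a correction. It is asserted in \cite[Thm.~14]{S} that the minimal and maximal operators of $\cJ$ coincide. This can fail, even for real matrices (Example~\ref{ex:lc}). We therefore work with a distinguished closed operator $J$ lying between the two, and we give an explicit criterion for all three to be equal.

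The difficulty is to exclude an open set of eigenvalues. Fredholm theory does so only in those components of $\C\setminus\der(\lambda)$ which are already known to contain a resolvent point; see Example~\ref{ex:circle}. Our argument estimates rational approximants of the characteristic function on circles of all radii, including circles contained in $\der(\lambda)$. The idea that very fast rational approximation carries information across singularities is due to Gonchar \cite{Gonchar}. We implement it with Mahler's measure \cite{Mahler} and a doubling induction in the spirit of \cite{GS}.

The general theory of semi-infinite complex Jacobi operators and their Weyl functions is presented in \cite{Beckermann}. Regularized characteristic functions of positive Jacobi matrices were studied more recently in \cite{SSw}. For real matrices with regularly behaving entries, a self-adjointness criterion of the same type as ours was proved by Yafaev \cite{Yafaev}.

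Section~\ref{sec:op} defines the operator and a local characteristic function. Section~\ref{sec:nonvanish} proves that this function does not vanish identically, and Section~\ref{sec:main} derives the spectral consequences. Section~\ref{sec:ex} treats uniqueness of the operator, optimality, and examples.

\section{The Jacobi operator and the local characteristic function}\label{sec:op}

\subsection{The dominance condition}

For $z\notin\der(\lambda)$, put
\[
 \kappa(z):=\limsup_{|n|\to\infty}|a_n(z)|,\qquad
 \Omega:=\{z\notin\der(\lambda)\mid\kappa(z)<1/4\}.
\]
The bound $1/4$ is the one in Worpitzky's theorem on continued fractions \cite{Wall}. For $N\ge1$, let $U_N$ be the interior of the set of those $z$ for which
\[
 |\lambda_n-z|\ge\frac1N\quad\text{and}\quad
 |w_n|^2\le\frac14\Big(1-\frac1N\Big)|\lambda_n-z|\,|\lambda_{n+1}-z|
 \quad\text{for all }|n|>N .
\]
If $z,z'\notin\der(\lambda)$ and $|n|$ is large, then
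\begin{equation}\label{eq:compare}
 |a_n(z)|\le|a_n(z')|\Big(1+\frac{|z-z'|}{|\lambda_n-z|}\Big)\Big(1+\frac{|z-z'|}{|\lambda_{n+1}-z|}\Big).
\end{equation}
Hence the open sets $U_N$ increase to $\Omega$. Moreover, \eqref{eq:null} implies that $\kappa$ vanishes identically, so that $\Omega=\C\setminus\der(\lambda)$.

\subsection{The Jacobi operator}

As usual, $J_{\min}$ is the closure in $\ell^2(\Z)$ of $\cJ$ restricted to finitely supported sequences, and $J_{\max}$ is $\cJ$ restricted to $\{x\in\ell^2(\Z)\mid\cJ x\in\ell^2(\Z)\}$. The standard basis is denoted by $\{e_n\}$. The following definition is the usual form-sum construction; cf.\ \cite[Chap.~VI]{Kato}.

\begin{defn}\label{def:J}
For $I\subset\Z$, let
\[
 \cD_I:=\Big\{x\in\ell^2(I)\;\Big|\;\sum_{n\in I}|\lambda_n||x_n|^2<\infty\Big\},
\]
and let $J_I$ be the operator in $\ell^2(I)$ given by $\cJ_I$ on $\{x\in\cD_I\mid\cJ_Ix\in\ell^2(I)\}$. We put $J:=J_\Z$.
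\end{defn}

\begin{lem}\label{lem:factor}
Let $\inf_{n\in I}|\lambda_n-z|>0$. Choose $d_n$ with $d_n^2=\lambda_n-z$ and put $D:=\diag(d_n)_{n\in I}$. Let $K$ be the symmetric tridiagonal matrix on $I$ with zero diagonal and off-diagonal entries $w_n/(d_nd_{n+1})$. If $K$ is bounded, then $J_I-z=D(1+K)D$, including equality of domains. In particular, $J_I-z$ is injective if and only if $1+K$ is. If $1+K$ is invertible, then
\begin{equation}\label{eq:res}
 (J_I-z)^{-1}=D^{-1}(1+K)^{-1}D^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The identity holds entrywise. The weights $1+|\lambda_n|$ and $|\lambda_n-z|$ are comparable on $I$, so $D^{-1}$ is bounded and $\Dom D=\cD_I$. For $x\in\cD_I$, we have $(1+K)Dx\in\Dom D$ precisely when $(\cJ_I-z)x\in\ell^2(I)$.
\end{proof}

\subsection{The local characteristic function}

Fix $N$ with $U_N\ne\emptyset$, and let $J_\pm$ be the operators $J_I$ for $I=\{n\mid\pm n>N\}$. For these index sets and $z\in U_N$, we have $\|K\|\le(1-1/N)^{1/2}<1$. Thus $J_\pm$ are closed, $U_N\subset\rho(J_\pm)$, and
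\[
 m_\pm(z):=\langle e_{\pm(N+1)},(J_\pm-z)^{-1}e_{\pm(N+1)}\rangle
\]
are analytic on $U_N$.

For $n\ge2$, let $m_{\pm,n}$ be defined in the same way from the finite blocks with indices $N<\pm k<N+n$, and put $m_{\pm,1}:=0$. The truncations of $K$ converge strongly to $K$ and have norms at most $\|K\|$. The Neumann series in \eqref{eq:res} therefore gives
\begin{equation}\label{eq:sections}
 \lim_{n\to\infty}m_{\pm,n}(z)=m_\pm(z),\qquad z\in U_N .
\end{equation}

\begin{defn}
For $z\in U_N$, let $T(z)$ be the matrix obtained from $\cJ_{[-N,N]}-z$ by subtracting $w_{-N-1}^2m_-(z)$ from the first diagonal entry and $w_N^2m_+(z)$ from the last one. The \emph{local characteristic function} is $\Delta_N(z):=\det T(z)$. Further, $f(z)$ and $g(z)$ denote the solutions of $\cJ x=zx$ with
\[
 f_N=1,\quad f_{N+1}=-w_Nm_+,\qquad g_{-N}=1,\quad g_{-N-1}=-w_{-N-1}m_- ,
\]
and $W(z):=w_n(f_ng_{n+1}-f_{n+1}g_n)$ is their Wronskian, which does not depend on $n$.
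\end{defn}

\begin{prop}\label{prop:local}
The operator $J$ is closed, and $\Delta_N=-w_{-N}\cdots w_{N-1}W$. For $z\in U_N$, the operator $J-z$ is Fredholm of index zero. If $\Delta_N(z)=0$, its kernel is spanned by $f(z)$. Otherwise $z\in\rho(J)$ and
\begin{equation}\label{eq:green}
 \langle e_i,(J-z)^{-1}e_j\rangle=-\frac{f_{\max(i,j)}(z)\,g_{\min(i,j)}(z)}{W(z)},\qquad i,j\in\Z .
\end{equation}
\end{prop}

\begin{proof}
The operator $J$ differs from $J_-\oplus\cJ_{[-N,N]}\oplus J_+$ by a bounded operator of finite rank. Hence $J$ is closed and $J-z$ is Fredholm of index zero.

The matrix $T$ maps $(g_{-N},\dots,g_N)$ to $(0,\dots,0,-W)$. Since $g_{-N}=1$, Cramer's rule gives the formula for $\Delta_N$.

If $\cJ x=zx$, the restriction $x^+$ of $x$ to $n>N$ satisfies $(\cJ_{\{n>N\}}-z)x^+=-w_Nx_Ne_{N+1}$. So $x^+\in\cD_{\{n>N\}}$ if and only if $x^+=-w_Nx_N(J_+-z)^{-1}e_{N+1}$, that is, if and only if $x$ is a multiple of $f$. The solution $g$ plays the same role at $-\infty$. Thus $J-z$ has a nontrivial kernel exactly when $W(z)=0$, and $f(z)$ then spans it. If $W(z)\neq0$, the right-hand side of \eqref{eq:green}, as a sequence in $i$, belongs to $\cD_\Z$ and is mapped to $e_j$ by $\cJ-z$.
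\end{proof}

For $z\in\C_0^\lambda$ and under \eqref{eq:sum}, the next statement corresponds to \cite[Thm.~20]{S}.

\begin{prop}\label{prop:mult}
Let $z_1\in U_N$ be a zero of $\Delta_N$ of finite order $\nu$. Then $z_1$ is an isolated eigenvalue of $J$ of algebraic multiplicity $\nu$. The vectors $f(z_1),f'(z_1),\dots,f^{(\nu-1)}(z_1)$ form a basis of its generalized eigenspace.
\end{prop}

\begin{proof}
By \eqref{eq:green}, every matrix entry of the resolvent has a pole of order at most $\nu$ at $z_1$. The entry with $i=N$, $j=-N$ equals $-1/W$, so the resolvent has a pole of order exactly $\nu$. Consequently $J-z_1$ is nilpotent of index $\nu$ on the range of the Riesz projection \cite[Sec.~III.6.5]{Kato}. Its kernel is one-dimensional, so this range has dimension $\nu$.

The $\ell^2$-valued function $h(z):=-W(z)(J-z)^{-1}e_{-N}$ extends analytically to $z_1$ and satisfies $(J-z)h(z)=-W(z)e_{-N}$. Since $J$ is closed, we may differentiate and obtain
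\[
 (J-z_1)h(z_1)=0,\qquad (J-z_1)h^{(k)}(z_1)=kh^{(k-1)}(z_1),\quad 1\le k<\nu .
\]
The sequences $f^{(k)}(z_1)$ satisfy the same difference equations, and $h_i=f_i$ for $i\ge-N$ by \eqref{eq:green}. By induction, $h^{(k)}(z_1)=f^{(k)}(z_1)$ for $k<\nu$. Up to nonzero factors, these vectors form a Jordan chain of length $\nu$.
\end{proof}

\section{Non-vanishing of the characteristic function}\label{sec:nonvanish}

\subsection{The Mahler measure}

For a rational function $\varphi\neq0$ and $R>0$, put
\[
 M_R(\varphi):=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|\varphi(Re^{i\theta})|\,d\theta\Big),
\]
and let $M_R(0):=0$. Clearly $M_R$ is multiplicative. For a polynomial $p(z)=c\prod_k(z-\zeta_k)$, Jensen's formula gives $M_R(p)=|c|\prod_k\max(R,|\zeta_k|)$. Hence
\begin{equation}\label{eq:M1}
 |p(0)|\le M_R(p)\le M_{tR}(p)\le t^{\deg p}M_R(p),\qquad t\ge1,
\end{equation}
and $M_R(p)\le\max_{|z|=R}|p(z)|\le2^{\deg p}M_R(p)$; cf.\ \cite{Mahler}. The last inequalities have the following consequence. If rational functions $\varphi_1,\dots,\varphi_k$ can be written over a common denominator with numerators of degree at most $d$, then
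\begin{equation}\label{eq:M2}
 M_R(\varphi_1+\dots+\varphi_k)\le2^d\big(M_R(\varphi_1)+\dots+M_R(\varphi_k)\big).
\end{equation}
The constant here does not depend on $R$.

\subsection{Estimates for the minors}

Let $\varepsilon:=10^{-10}$ and $\eta:=2^{-33}$, so that $\varepsilon(1-2\varepsilon)^{-2}\le\eta$. In this subsection we write $a_n:=a_n(0)$ and assume that
\begin{equation}\label{eq:small}
 0\in U_N\quad\text{and}\quad|a_n|\le\varepsilon\ \text{ for }|n|>N .
\end{equation}
We work with indices $\ge N$. The same statements hold for indices $\le-N$ by reflection.

For $N\le i<j$, define the polynomial
\[
 \Phi_{i,j}(z):=\frac{\det(\cJ_{[i+1,j-1]}-z)}{\lambda_{i+1}\cdots\lambda_{j-1}}
\]
of degree $j-i-1$. Here $\Phi_{i,i+1}=1$, and we put $\Phi_{i,i}:=0$. Then
\begin{equation}\label{eq:rec}
 \Phi_{i,l+1}=(1-z/\lambda_l)\Phi_{i,l}-a_{l-1}\Phi_{i,l-1},\qquad l>i,
\end{equation}
where the last term is absent for $l=i+1$. We need Euler's identity for continuants, which is also used in \cite{SS}: for $N\le i<j<k<l$,
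\begin{equation}\label{eq:euler}
 \Phi_{i,k}\Phi_{j,l}=\Phi_{i,l}\Phi_{j,k}+a_j\cdots a_{k-1}\,\Phi_{i,j}\Phi_{k,l}.
\end{equation}
To verify it, note that all three terms satisfy \eqref{eq:rec} as functions of $l\ge k$. The identity is trivial for $l=k$. For $l=k+1$, it follows from \eqref{eq:rec} by induction on $k\ge j$.

Let $r_0:=\frac14\inf_{|n|>N}|\lambda_n|$. By \eqref{eq:rec} and induction on $l$, the quotient $\Phi_{i,l+1}/\Phi_{i,l}$ differs from $1-z/\lambda_l$ by at most $2\varepsilon$ when $|z|\le r_0$. Together with \eqref{eq:M1}, this gives
\begin{equation}\label{eq:lower}
 M_R(\Phi_{i,j})\ge(1-2\varepsilon)^{j-i-1}\ \text{ for }R>0,\qquad
 |\Phi_{i,j}(z)|\ge2^{-(j-i-1)}\ \text{ for }|z|\le r_0 .
\end{equation}

The next lemma limits the cancellation that can occur when two adjacent blocks are joined. It holds on every circle, wherever the numbers $\lambda_n$ lie.

\begin{lem}\label{lem:key}
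For $N\le i<j<k$, let $Q_{i,j,k}:=\Phi_{i,k}/(\Phi_{i,j}\Phi_{j,k})$. Then
\[
 M_R(Q_{i,j,k})\ge2^{-5(k-i-2)}\quad\text{for all }R>0 .
\]
\end{lem}

\begin{proof}
We use induction on $k-i$. If $k-i=2$, then $Q_{i,j,k}=1-z/\lambda_j$ and \eqref{eq:M1} applies.

Let $k-i>2$, $p:=j-i$ and $n:=k-j$. Reversing the order of the indices in the block $\cJ_{[i+1,k-1]}$ preserves both the assumptions and the claim. We may therefore suppose that $p\le n$, and then $n\ge2$. Put $h:=\lfloor n/2\rfloor$ and $c:=j+h$.

Apply \eqref{eq:euler} to $i<j<c<k$. Each term has degree at most $p+h+n-2$. Division by $\Phi_{i,j}\Phi_{j,c}\Phi_{j,k}$ yields
\[
 Q_{i,j,c}=Q_{i,j,k}+\frac{a_j\cdots a_{c-1}}{\Phi_{j,c}^2\,Q_{j,c,k}} .
\]
By \eqref{eq:M2} and \eqref{eq:lower},
\[
 M_R(Q_{i,j,k})\ge2^{2-p-h-n}M_R(Q_{i,j,c})-\frac{\eta^h}{M_R(Q_{j,c,k})} .
\]
The induction hypothesis applies to both triples on the right. It gives
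\[
 2^{5(p+n-2)}M_R(Q_{i,j,k})\ge2^{\,2+5(n-h)-(p+h+n)}-2^{\,5(p+2n-4)-33h}.
\]
Since $p+h+n\le5n/2\le5(n-h)$, the first term is at least $4$. Since $p+2n\le3n\le6h+3$, the second term is at most $1$.
\end{proof}

We now apply the lemma to the approximants in \eqref{eq:sections}. By Cramer's rule,
\[
 u_n:=\lambda_{N+1}m_{+,n}=\frac{\Phi_{N+1,N+n}}{\Phi_{N,N+n}},\qquad n\ge1 .
\]

\begin{lem}\label{lem:u}
For all $n\ge1$ and $R>0$,
\[
 M_R(u_n)\le2^{5n}\quad\text{and}\quad M_R(u_{2n}-u_n)\le2^{-23(n-1)} .
\]
Moreover, $|u_{n+1}(z)-u_n(z)|\le2(4\varepsilon)^{n-1}$ for $|z|\le r_0$.
\end{lem}

\begin{proof}
We have $u_1=0$ and $u_n=1/Q_{N,N+1,N+n}$ for $n\ge2$, so the first bound follows from Lemma~\ref{lem:key}. For $l>n$,
\[
 u_l-u_n=\frac{a_{N+1}\cdots a_{N+n-1}\,\Phi_{N+n,N+l}}{\Phi_{N,N+n}\,\Phi_{N,N+l}}
 =\frac{a_{N+1}\cdots a_{N+n-1}}{\Phi_{N,N+n}^2\,Q_{N,N+n,N+l}} .
\]
This is trivial for $n=1$ and follows from \eqref{eq:euler} for $n\ge2$. For $l=2n$, Lemma~\ref{lem:key} and \eqref{eq:lower} bound the Mahler measure by $\eta^{n-1}2^{10(n-1)}=2^{-23(n-1)}$. For $l=n+1$, the pointwise bound follows from \eqref{eq:lower}.
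\end{proof}

\subsection{The non-vanishing theorem}

\begin{thm}\label{thm:nonvanish}
Let $z_0\notin\der(\lambda)$ and $\kappa(z_0)<10^{-10}$. Let $\Omega_0$ be the component of $\Omega$ containing $z_0$. Then no function $\Delta_N$ vanishes identically on a nonempty open subset of $U_N\cap\Omega_0$. The set $\spec(J)\cap\Omega_0$ has no accumulation point in $\Omega_0$ and consists of eigenvalues of finite algebraic multiplicity.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:local}, near each point of $\Omega$ the spectrum is the zero set of an analytic function. Hence the interior of $\spec(J)$ meets $\Omega$ in a set which is both open and closed in $\Omega$. In view of Proposition~\ref{prop:mult}, it suffices to show that $z_0$ is not an interior point of $\spec(J)$.

After a shift we may take $z_0=0$, and we choose $N$ so that \eqref{eq:small} holds. Suppose that $\Delta_N$ vanishes on a disc $\{|z|\le r\}\subset U_N$, where $0<r\le r_0$. We reach a contradiction in three steps.

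\smallskip
1) \emph{A recursive inequality.} Put $u:=\lambda_{N+1}m_+$, $v:=\lambda_{-N-1}m_-$ and $v_n:=\lambda_{-N-1}m_{-,n}$. Lemma~\ref{lem:u} holds for $v_n$ as well. Expanding the determinant, we get
\[
 \Delta_N=A+Bu+B'v+Euv,
\]
where $A(z)=\det(\cJ_{[-N,N]}-z)$ and $B,B',E$ are polynomials of degree at most $2N$. Define
\[
 X_n:=A+Bu_n+B'v_n+Eu_nv_n,\qquad y_n(R):=2^{6n}M_R(X_n).
\]
Then $X_1=A$, and
\begin{align*}
 X_n=X_{2n}&-B(u_{2n}-u_n)-B'(v_{2n}-v_n)\\
 &-E(u_{2n}-u_n)v_{2n}-Eu_n(v_{2n}-v_n).
\end{align*}
The five terms on the right have a common denominator of degree $6n-4$, namely the product of the denominators of $u_n,u_{2n},v_n,v_{2n}$. Each term is $O(|z|^{2N+1})$ at infinity, so the numerators have degree at most $6n+2N$. By Lemma~\ref{lem:u}, each of the last four terms has Mahler measure $O((1+R)^{2N}2^{-13n})$, uniformly in $n$ and $R$. Thus \eqref{eq:M2} gives a constant $C\ge1$, independent of $n$ and $R$, such that
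\begin{equation}\label{eq:recursive}
 y_n(R)\le C\big(y_{2n}(R)+(1+R)^{2N}2^{-n}\big).
\end{equation}

\smallskip
2) \emph{Self-improvement.} Call a radius $R$ \emph{good} if $y_n(R)=O(\vartheta^n)$ as $n\to\infty$ for some $\vartheta<1$. Iterating \eqref{eq:recursive} $j$ times, we get
\[
 y_n(R)\le C^jy_{2^jn}(R)+(1+R)^{2N}\sum_{i=0}^{j-1}C^{i+1}2^{-2^in}.
\]
If $R$ is good, the first term tends to $0$ as $j\to\infty$. Hence every good radius satisfies
\begin{equation}\label{eq:good}
 y_n(R)\le C_1(1+R)^{2N}2^{-n}\quad\text{for all }n\ge1,
\end{equation}
where $C_1:=\sum_{i\ge0}C^{i+1}2^{1-2^i}$ does not depend on $R$.

\smallskip
3) \emph{Enlarging the radius.} On $|z|=r$ we have $X_n=X_n-\Delta_N=O((4\varepsilon)^n)$, by \eqref{eq:sections} and the last claim of Lemma~\ref{lem:u}. Since $2^6\cdot4\varepsilon<1$, the radius $r$ is good.

The function $X_n$ is a quotient of polynomials whose numerator has degree at most $2n+2N$. If $R$ is good, then \eqref{eq:M1} and \eqref{eq:good} give
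\[
 y_n(5R/4)\le(5/4)^{2n+2N}y_n(R)=O\big((25/32)^n\big),
\]
so $5R/4$ is good. There are therefore arbitrarily large good radii.

The polynomial $A$ has degree $2N+1$ and leading coefficient $-1$. For a good $R$, the case $n=1$ of \eqref{eq:good} thus yields
\[
 R^{2N+1}\le M_R(A)\le C_1(1+R)^{2N}.
\]
This is false for large $R$.
\end{proof}

\begin{rem}
The same proof applies to the semi-infinite matrices of \cite{SS}. One takes $A=\det(\cJ_{[1,N]}-z)$ and $B'=E=0$, and uses $\deg B<\deg A$.
\end{rem}

\section{Spectral properties of the Jacobi operator}\label{sec:main}

\subsection{The main theorem}

We write $\spec_{\mathrm{ess}}(J)$ for the set of $z$ such that $J-z$ is not Fredholm.

\begin{thm}\label{thm:main}
Let $\lambda:\Z\to\C$ and $w:\Z\to\C\setminus\{0\}$ satisfy \eqref{eq:null}. Then $J$ is closed, the sets $U_N$ exhaust $\C\setminus\der(\lambda)$, and the following claims hold.
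\begin{enumerate}[{\upshape i)}]
\item $\spec_{\mathrm{ess}}(J)=\der(\lambda)$.
\item The rest of $\spec(J)$ consists of eigenvalues and has no accumulation point in $\C\setminus\der(\lambda)$. In particular, $\rho(J)\ne\emptyset$.
\item The eigenvalues in $U_N$ are the zeros of $\Delta_N$. The algebraic multiplicity $\nu$ of such an eigenvalue $z$ is the order of the zero, and $f(z),\dots,f^{(\nu-1)}(z)$ is a basis of its generalized eigenspace.
\item On $U_N\cap\rho(J)$, the Green function is given by \eqref{eq:green}.
\item Every eigenvalue of $J$, including any in $\der(\lambda)$, has geometric multiplicity one.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:compare}, $\kappa=0$ on $\Omega=\C\setminus\der(\lambda)$. Theorem~\ref{thm:nonvanish} therefore applies to every component of this set. Together with Propositions~\ref{prop:local} and~\ref{prop:mult}, it gives (ii)--(iv).

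By (ii), we can choose $z_1\in\rho(J)\cap\C_0^\lambda$. Apply Lemma~\ref{lem:factor} with $I=\Z$ and $z=z_1$. The operator $K$ is compact and $1+K$ is injective. Hence $1+K$ is invertible and $(1+K)^{-1}-1$ is compact. By \eqref{eq:res}, $(J-z_1)^{-1}$ is a compact perturbation of $D^{-2}$.

Now $J-z$ is Fredholm if and only if $1-(z-z_1)(J-z_1)^{-1}$ is. The latter is a compact perturbation of the diagonal operator with entries $(\lambda_n-z)/(\lambda_n-z_1)$, which is Fredholm exactly when $z\notin\der(\lambda)$. This proves (i).

Finally, \eqref{eq:null} implies $|w_n|^2=O((1+|\lambda_n|)(1+|\lambda_{n+1}|))$. For two eigenvectors $x,y\in\cD_\Z$ with the same eigenvalue, the constant sequence $w_n(x_ny_{n+1}-x_{n+1}y_n)$ is therefore summable. So it vanishes, which proves (v).
\end{proof}

\begin{cor}\label{cor:compact}
If $|\lambda_n|\to\infty$ and $w_n^2/(\lambda_n\lambda_{n+1})\to0$ as $|n|\to\infty$, then $J$ has a nonempty resolvent set and a compact resolvent. If also $\sum_n(1+|\lambda_n|)^{-p}<\infty$ for some $p>0$, the resolvent belongs to the Schatten class $\mathcal S_p$.
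\end{cor}

\begin{proof}
Use \eqref{eq:res} at the point $z_1$ of the preceding proof. The operator $D^{-1}$ is compact, and it belongs to $\mathcal S_{2p}$ under the additional assumption.
\end{proof}

\subsection{The summable case}

For $z\notin\der(\lambda)$, let $r(z)$ be the number of indices $n$ with $\lambda_n=z$.

\begin{cor}\label{cor:sum}
Assume \eqref{eq:sum}. Then $F_\cJ$ does not vanish identically on any component of $\C_0^\lambda$. For every $z\notin\der(\lambda)$, the function $\zeta\mapsto(\zeta-z)^{r(z)}F_\cJ(\zeta)$ extends analytically to $z$. It vanishes there if and only if $z\in\spec(J)$, and the order of the zero is the algebraic multiplicity of $z$.
\end{cor}

\begin{proof}
For $z\in U_N$ and $n>N$, we have
\[
 \frac{\det(\cJ_{[N+1,n]}-z)}{\prod_{k=N+1}^n(\lambda_k-z)}=\prod_{k=N+1}^n\varrho_k,
 \qquad\varrho_{N+1}=1,\quad\varrho_{k+1}=1-\frac{a_k(z)}{\varrho_k}.
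\]
By induction, $|\varrho_{k+1}-1|\le2|a_k(z)|\le1/2$. By \eqref{eq:sum} and \eqref{eq:compare}, the product converges locally uniformly on $U_N$ to a zero-free analytic function $H_+$. The left tail gives $H_-$ in the same way.

Take the Schur complement of the two tails in $\cJ_{[-n,n]}-z$ and let $n\to\infty$. By \eqref{eq:F} and \eqref{eq:sections},
\[
 F_\cJ(z)\prod_{|k|\le N}(\lambda_k-z)=H_-(z)H_+(z)\Delta_N(z),\qquad z\in U_N\cap\C_0^\lambda .
\]
The product on the left vanishes to order $r(z)$ at each $z\in U_N$. The claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:asympt}
Under \eqref{eq:sum} and for $z\in\C_0^\lambda$, the solution constructed in \cite[Def.~5 and Prop.~7]{S} is asymptotic at $+\infty$ to
\[
 \mathcal P_n:=\prod_{k=1}^n\frac{w_{k-1}}{z-\lambda_k}.
\]
Since $|\lambda_{n+1}-z||\mathcal P_{n+1}|^2=|a_n(z)||\lambda_n-z||\mathcal P_n|^2$, its restriction to $n>0$ lies in $\cD_{\{n>0\}}$. It is therefore a nonzero multiple of $f(z)$. The same holds for $g(z)$ at $-\infty$. Thus the formulas of \cite{S} for eigenvectors and for the Green function are valid for the operator $J$.
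\end{rem}

\section{Uniqueness of the operator, optimality, and examples}\label{sec:ex}

\subsection{The minimal and the maximal operator}

When $J$ is closed, $J_{\min}\subset J\subset J_{\max}$. Both inclusions may be strict.

\begin{example}\label{ex:lc}
Let $\lambda_n:=2^{n^2}$ and $w_n:=2\min(\lambda_n,\lambda_{n+1})$. Then $a_n(0)=2^{2-|2n+1|}$, so \eqref{eq:sum} holds, and $F_\cJ\not\equiv0$. For $n\ge1$, the equation $\cJ x=zx$ reads
\[
 x_{n+1}=-\tfrac12\big(1-2^{-n^2}z\big)x_n-2^{1-2n}x_{n-1}.
\]
Hence every solution decays exponentially at $+\infty$ and, by symmetry, at $-\infty$. Every $z\in\C$ is an eigenvalue of $J_{\max}$, and the symmetric operator $J_{\min}$ has deficiency indices $(2,2)$.

This contradicts \cite[Thm.~14(i)]{S}. The proof given there passes from the matrix identity $\mathcal G(z)(\cJ-z)=I$, with $\mathcal G(z)$ the Green matrix, to the same identity on $\Dom J_{\max}$. That step is not valid in general.
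\end{example}

\begin{prop}\label{prop:proper}
Assume \eqref{eq:sum} and fix $z\in\rho(J)\cap\C_0^\lambda$. Then $J_{\min}=J_{\max}$ if and only if
\[
 \sum_{n=1}^\infty\prod_{k=1}^n\Big|\frac{\lambda_k-z}{w_k}\Big|^2=\infty
 \quad\text{and}\quad
 \sum_{n=1}^\infty\prod_{k=1}^n\Big|\frac{\lambda_{-k}-z}{w_{-k-1}}\Big|^2=\infty .
\]
\end{prop}

\begin{proof}
Let $\mathcal C$ denote complex conjugation. The matrix \eqref{eq:green} is symmetric, so $J^*=\mathcal CJ\mathcal C$. Also $J_{\min}=\mathcal CJ_{\max}^*\mathcal C$; see \cite[Sec.~2.3]{S}. Therefore $J_{\min}=J_{\max}$ is equivalent to $J=J_{\max}$. As $J-z$ is bijective, this means that $J_{\max}-z$ is injective.

Choose $N$ with $z\in U_N$. The solutions $f$ and $g$ are independent, $f$ is square summable at $+\infty$, and $g$ is square summable at $-\infty$. Thus $J_{\max}-z$ is injective exactly when $g$ is not square summable at $+\infty$ and $f$ is not square summable at $-\infty$.

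By \eqref{eq:res}, \eqref{eq:green} and the compactness of $(1+K)^{-1}-1$,
\[
 -\frac{(\lambda_n-z)f_ng_n}{W}=\langle e_n,(1+K)^{-1}e_n\rangle\to1\quad\text{as }|n|\to\infty .
\]
By Remark~\ref{rem:asympt}, $|g_{n+1}|$ is therefore comparable to $\prod_{k=1}^n|(\lambda_k-z)/w_k|$ as $n\to\infty$. This gives the first series, and reflection gives the second.
\end{proof}

\subsection{Optimality of the condition}

Condition \eqref{eq:null} is preserved when $w$ is multiplied by a bounded sequence. It is the weakest condition with this property under which Theorem~\ref{thm:main} holds.

\begin{prop}\label{prop:optimal}
Let $\der(\lambda)\ne\C$. For a sequence $w'$ of nonzero numbers, let $J'$ be the operator of Definition~\ref{def:J} with $w$ replaced by $w'$. Then \eqref{eq:null} holds if and only if, for every such $w'$ with $w_n'=O(|w_n|)$, the operator $J'$ is closed and $\spec_{\mathrm{ess}}(J')=\der(\lambda)$.
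\end{prop}

\begin{proof}
One implication is Theorem~\ref{thm:main}. For the other, suppose that $z_0\notin\der(\lambda)$ and $\kappa(z_0)>0$. Choose $c>0$ and an infinite set $S\subset\Z$, containing no two consecutive integers, such that $a_n(z_0)$ is defined and $|a_n(z_0)|\ge c$ for $n\in S$. Define $w'$ by
\[
 (w_n')^2=(\lambda_n-z_0)(\lambda_{n+1}-z_0)\ \text{ for }n\in S,\qquad
 w_n'=\min(|w_n|,2^{-|n|})\ \text{ for }n\notin S .
\]
Then $w_n'=O(|w_n|)$. For $n\in S$, the block of $J'-z_0$ with indices $n,n+1$ has a unit null vector $x^{(n)}$. These vectors are orthonormal, and $\|(J'-z_0)x^{(n)}\|\le|w_{n-1}'|+|w_{n+1}'|\to0$. Hence $J'-z_0$ is not Fredholm.
\end{proof}

\begin{rem}
For $\lambda_n=2$ and $w_n=1$, we have $\kappa(0)=1/4$ and $\spec(J)=[0,4]$. So the constant $10^{-10}$ in Theorem~\ref{thm:nonvanish} cannot be raised above $1/4$. Propositions~\ref{prop:local} and~\ref{prop:mult} hold in the whole range $\kappa<1/4$. We do not know whether $\Delta_N$ can vanish identically on a component of $\Omega$ in which $\kappa\ge10^{-10}$ everywhere.
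\end{rem}

\subsection{Two examples}

\begin{example}\label{ex:circle}
Let $\lambda$ be a dense sequence in the unit circle and let $w_n\to0$. Then $J$ is a compact perturbation of the unitary operator $\Lambda=\diag(\lambda_n)$. By Theorem~\ref{thm:main}, its spectrum in the open unit disc is discrete. Even for $w\in\ell^2(\Z)$, this is not covered by \cite{S}, since $\C\setminus\der(\lambda)$ is disconnected.

The tridiagonal structure is essential here. By the Weyl--von Neumann--Berg theorem \cite{Berg}, a compact perturbation of $\Lambda$ is unitarily equivalent to the bilateral shift. A further perturbation of rank one gives the direct sum of the unilateral shift and its adjoint. For that operator, every point of the open disc is an eigenvalue.
\end{example}

\begin{example}
Let $\lambda$ enumerate the Gaussian integers in any order and let $w$ be bounded. The sequence $\lambda$ avoids no sector. Condition \eqref{eq:sum} may fail as well, for instance when $w_n=1$ and $|\lambda_n|^2$ is comparable to $|n|$ for large $|n|$. Nevertheless, Corollary~\ref{cor:compact} shows that $J$ has discrete spectrum and that its resolvent belongs to $\mathcal S_p$ for every $p>2$.
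\end{example}

\end{document}
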